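\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rd}{{?}}
\newcommand{\sd}{{!}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\wt}[1]{\xRightarrow{#1}}
\newcommand{\after}{\mathbin{\mathsf{after}}}
\newcommand{\must}{\mathsf{must}}
\newcommand{\should}{\mathsf{should}}
\newcommand{\term}{\mathsf{term}}
\newcommand{\wterm}{\mathsf{wterm}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asynchronously usable services}
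\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A service is \emph{usable}, or \emph{controllable}, if some partner can interact with it correctly. Under asynchronous communication this property is known to be decidable when a bound on the buffers is prescribed, and for session types over queues. It is known to be undecidable when the service is an arbitrary Petri net.

We settle the case of finite-state services with unbounded buffers. Over both ordered and unordered buffers, usability is $\Sigma^0_1$-complete for must testing, and $\Sigma^1_1$-complete for fair testing and weak termination. It stays undecidable for finite-state partners, and so does the question whether some buffer bound suffices. We determine the effect of the two restrictions that define session types; in particular, over unordered buffers they do not help. Finally we show that usability is undecidable even if the partner has only one kind of message to send.
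\end{abstract}

\maketitle

\section{Introduction}

In testing theory \cite{NH84} a process is judged by the partners with which it succeeds. The first question to ask of a process is therefore whether it has any such partner. Bernardi and Hennessy \cite{BH15} call a client \emph{usable} if it does, and make this notion the basis of their refinement preorders. The same notion is known as \emph{controllability} in the Petri net theory of services \cite{Wol09} and as \emph{viability} in the theory of session types \cite{Pad16}. For finite-state clients that communicate synchronously it is decidable \cite{BF18}.

Services normally communicate through buffers. These are either ordered (\emph{queues}), as in communicating automata, or unordered (\emph{bags}), as in open nets. Here three results mark the state of the art. Over bags, controllability of a finite-state service is decidable if the partner must keep the buffers within a bound $k$ given in advance \cite{LMW07,Wol09}. It is undecidable for general open nets, where the service may itself be an unbounded Petri net \cite{MSSW08}. Over unbounded queues it is decidable for session types, which are deterministic and never offer a choice between an input and an output \cite{BLZ21}. To our knowledge the case between these has remained open:
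\begin{quote}
Given a finite-state service, and no bound on the buffers, can one decide whether it has a partner?
\end{quote}

We show that one cannot. Our tool is the central observation of \cite{BH15}: after any trace, a partner has to satisfy \emph{all} the residuals of the client at once, so it can only perform actions that keep this set of residuals usable. For instance $\rd a.\one+\rd b.\nil$ and $\rd a.\nil+\rd b.\one$ are each usable, where $\one$ denotes success and $\nil$ failure. But no partner satisfies an internal choice between them.

With buffers, a residual includes the messages that the service has not yet read, and so a set of residuals can store numbers. Consider
\[
r_1=\rd t.\sd \mathit{ok}.r_1+\rd \mathit{end}.\one,
\qquad
r_2=\rd t.\sd \mathit{ok}.\sd \mathit{ok}.r_2+\rd \mathit{end}.\one .
\]
After $2n$ exchanges of a $t$ for an $\mathit{ok}$, a partner of $\tau.r_1+\tau.r_2$ may be facing $r_1$ with an empty buffer, or $r_2$ with $n$ unread messages. We shall design services in which one summand dictates the pace at which the partner sends, while the backlogs of the other summands hold the counters of a machine. An instruction of the machine is then a usable action only if it is enabled.

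Our first result is a single reduction that covers both kinds of buffer and a whole range of correctness criteria. If the machine halts, the service has a finite partner with which every computation terminates cleanly. If it does not, then no partner at all satisfies the service, even in the weak sense of fair testing. Our second result gives the exact degree of undecidability, and classifies the four classes of services obtained by allowing or forbidding nondeterminism and mixed choice. Our third result is that undecidability persists when the partner has a single kind of message, so that all it can decide is when to send.

Section~\ref{sec:testing} defines services and the ways in which a partner can satisfy them. Section~\ref{sec:usable} develops usable sets of residuals and states the results. Section~\ref{sec:counters} contains the main construction, with its soundness and completeness. Section~\ref{sec:classify} derives the classification, and Section~\ref{sec:one} treats services with one input message. Related work and the remaining questions are discussed in Section~\ref{sec:conclusions}.

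\section{Testing services}\label{sec:testing}

Let $\In$ and $\Out$ be finite sets of messages, ranged over by $a$ and $b$ respectively. A \emph{service} is a finite labelled transition system (LTS) with an initial state and with labels $\rd a$, $\sd b$ and $\tau$. It has a success state $\one$, whose transitions are exactly the loops $\one\ar{\rd a}\one$ for $a\in\In$. We write $\nil$ for a state without transitions, describe services by recursive equations with prefixes and sums, and identify an LTS with its initial state.

A service is \emph{deterministic} if it has no $\tau$-transitions and no state has two transitions with the same label. It is \emph{unmixed} if every state with an input transition has only input transitions. A \emph{session type} is a deterministic unmixed service.

A \emph{partner} is an LTS of any cardinality, with labels $\sd a$, $\rd b$ and $\tau$, an initial state, and a set of \emph{final} states.

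A buffer is a word of messages. We write $u\rhd_a u'$ if reading $a$ from $u$ can leave $u'$. Over \emph{queues} this means $u=au'$. Over \emph{bags} it means that $u'$ is $u$ with any one occurrence of $a$ deleted. Statements that name neither medium hold for both.

A \emph{residual} is a pair $x=(r,u)$ of a service state and a buffer $u\in\In^*$. An \emph{environment} is a pair $z=(p,v)$ of a partner state and a buffer $v\in\Out^*$. Their transitions are given in Figure~\ref{fig:sem}. The action $\dn a$ puts $a$ into the buffer of the service, and $\up b$ puts $b$ into the buffer of the partner. A \emph{trace} is a finite sequence of such actions, and $\wt{s}$ denotes the usual weak transition along the trace $s$.

\begin{figure}[ht]
\hrulefill
\[
\begin{array}{ll@{\qquad}ll}
(r,u)\ar{\dn a}(r,ua) & &
(p,v)\ar{\up b}(p,vb) & \\[3pt]
(r,u)\ar{\up b}(r',u) & \text{if } r\ar{\sd b}r' &
(p,v)\ar{\dn a}(p',v) & \text{if } p\ar{\sd a}p' \\[3pt]
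(r,u)\ar{\tau}(r',u) & \text{if } r\ar{\tau}r' &
(p,v)\ar{\tau}(p',v) & \text{if } p\ar{\tau}p' \\[3pt]
(r,u)\ar{\tau}(r',u') & \text{if } r\ar{\rd a}r',\ u\rhd_a u' &
(p,v)\ar{\tau}(p',v') & \text{if } p\ar{\rd b}p',\ v\rhd_b v'
\end{array}
\]
\caption{Transitions of residuals and environments}\label{fig:sem}
\hrulefill
\end{figure}

A \emph{configuration} is a pair $x\parallel z$. It makes a step when one side performs $\tau$, or when both sides perform the same action $\dn a$ or $\up b$. A \emph{computation} is a sequence of steps, and is \emph{maximal} if it is infinite or cannot be extended. A configuration is \emph{successful} if the service is in state $\one$. It is \emph{clean} if in addition the partner is in a final state and both buffers are empty.

\begin{defi}[Partners]\label{def:partners}
Consider the computations from $(r,\eps)\parallel(p,\eps)$. We say that $p$ is
\begin{enumerate}
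\item a \emph{$\must$-partner} of $r$ if every maximal computation contains a successful configuration;
\item a \emph{$\should$-partner} if from every reachable configuration a successful one is reachable;
\item a \emph{$\term$-partner} if every maximal computation is finite and ends in a clean configuration;
\item a \emph{$\wterm$-partner} if from every reachable configuration a clean one is reachable.
\end{enumerate}
For each of these modes $\star$, the service $r$ is \emph{$\star$-usable} if it has a $\star$-partner. A partner is \emph{$k$-bounded} if no reachable configuration has a buffer longer than $k$, and \emph{bounded} if it is $k$-bounded for some $k$.
\end{defi}

The first two modes are must testing \cite{NH84} and fair testing \cite{RV07}, with the service in the role of the client. The other two treat both parties as peers. In particular $\wterm$ is the weak termination of \cite{Wol09} and the compliance of \cite{BLZ21}. Clearly $\term$ implies $\must$ and $\wterm$, and each of these implies $\should$.

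\section{Usable services}\label{sec:usable}

To show that a service has no partner it is enough to consider the weakest mode, $\should$. We extend this mode to sets of residuals.

\begin{defi}[Usable sets and traces]
An environment $z$ \emph{satisfies} a residual $x$ if a successful configuration is reachable from every configuration reachable from $x\parallel z$. It satisfies a set $X$ if it satisfies every member, and $X$ is \emph{usable} if some environment satisfies it. Let
\[
X\after s=\{x'\mid x\wt{s}x'\text{ for some }x\in X\}.
\]
A trace $s$ is \emph{usable for $X$} if $X\after s'$ is usable for every prefix $s'$ of $s$.
\end{defi}

Subsets of usable sets are usable. A residual is \emph{blocked} if it has the form $(r,\eps)$, where $r\neq\one$ has only input transitions. The next lemma adapts the results of \cite[Section~4.1]{BH15}. Since $\one$ is never left, we need not single out unsuccessful traces.

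\begin{lem}\label{lem:env}
Suppose that $z$ satisfies $X$.
\begin{enumerate}
\item If $z\wt{s}z'$ then $z'$ satisfies $X\after s$.
\item For every $x\in X$ there is a trace $s$ such that $z\wt{s}$ and $x\wt{s}(\one,u)$ for some $u$.
\item If $X$ contains a blocked residual then $z\wt{\dn a}$ for some $a$.
\end{enumerate}
\end{lem}
\begin{proof}
If $x\wt{s}x'$ and $z\wt{s}z'$ then $x'\parallel z'$ is reachable from $x\parallel z$, which gives (1). For (2), project a computation from $x\parallel z$ to a successful configuration onto its two sides. For (3), apply (2) to the blocked residual. The trace is non-empty and has to begin with some $\dn a$.
\end{proof}

\begin{cor}\label{cor:usable}
Let $X$ be usable.
\begin{enumerate}
\item $X\after\eps$ contains no residual of the form $(\nil,u)$.
\item Every action $\up b$ is usable for $X$.
\item If $X$ contains a blocked residual then some action $\dn a$ is usable for $X$.
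\item Every member of $X$ reaches the state $\one$ along a trace that is usable for $X$.
\end{enumerate}
\end{cor}
\begin{proof}
This follows from Lemma~\ref{lem:env}, because no environment satisfies $(\nil,u)$ and every environment can perform $\up b$.
\end{proof}

Part (2) says that a partner cannot refuse an output. Part (3) reflects its inability to detect silence. If the service \emph{may} be waiting then the partner has to send, whatever this does to the other residuals.

\begin{example}
The session type $r=\rd a.\rd b.\one+\rd b.\nil$ is $\term$-usable over queues: the partner sends $a$ and then $b$. Over bags it is not even $\should$-usable. A trace $s$ leading to $\one$ contains $\dn b$ and no output, so $\{(r,\eps)\}\after s$ contains a residual with state $\nil$. This contradicts parts (1) and (4) of Corollary~\ref{cor:usable}.
\end{example}

\begin{example}
The service $r=\sd b.r+\rd a.\one$ is $\wterm$-usable but not $\must$-usable. Its partner has to send $a$ while the service is still producing output, and cannot know when $a$ is read. We shall use races of this kind to hide a choice inside a deterministic service.
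\end{example}

We now state the results. By a \emph{Minsky machine} we mean a deterministic two-counter machine started with both counters at zero.

\begin{thm}[Undecidability]\label{thm:gap}
From a Minsky machine $M$ one can compute an unmixed service $r$ such that
\begin{enumerate}
\item if $M$ halts then $r$ has a finite $\term$-partner;
\item if $M$ does not halt then $r$ has no $\should$-partner.
\end{enumerate}
Over bags, $r$ can be taken to be a session type.
\end{thm}

\begin{thm}[Classification]\label{thm:table}
The problem whether a service is usable has the following complexity. Here $\mathrm P$ means decidable in polynomial time, and the other entries mean complete for the class shown.
\[
\begin{array}{l|cc|cc}
 & \multicolumn{2}{c|}{\text{queues}} & \multicolumn{2}{c}{\text{bags}}\\
\text{services} & \must,\ \term & \should,\ \wterm & \must,\ \term & \should,\ \wterm\\ \hline
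\text{session types} & \mathrm P & \mathrm P & \Sigma^0_1 & \Sigma^1_1\\
\text{deterministic} & \mathrm P & \Sigma^1_1 & \Sigma^0_1 & \Sigma^1_1\\
\text{unmixed} & \Sigma^0_1 & \Sigma^1_1 & \Sigma^0_1 & \Sigma^1_1\\
\text{all} & \Sigma^0_1 & \Sigma^1_1 & \Sigma^0_1 & \Sigma^1_1
\end{array}
\]
\end{thm}

\noindent
The decidability of weak termination for session types over queues is due to \cite{BLZ21}, and is included to complete the table.

\begin{thm}[One input message]\label{thm:one}
From a Minsky machine $M$ one can compute services $r$ and $r'$ with $|\In|=1$ such that
\begin{enumerate}
\item if $M$ halts then $r$ has a finite $\term$-partner, and $r'$ has no $\should$-partner;
\item if $M$ does not halt then $r$ has neither a $\must$-partner nor a bounded $\should$-partner, and $r'$ has a $\wterm$-partner.
\end{enumerate}
Hence usability is undecidable in all four modes for services with one input message. Moreover, for such services with a bounded $\wterm$-partner, no computable function of the service bounds the least buffer size that suffices.
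\end{thm}

Theorems~\ref{thm:gap} and~\ref{thm:table} are proved in Section~\ref{sec:classify}, and Theorem~\ref{thm:one} in Section~\ref{sec:one}. We note some consequences.

\begin{cor}\label{cor:main}\mbox{}
\begin{enumerate}
\item In each mode it is undecidable whether a service has a finite partner, and whether it has a bounded partner.
\item Some service has a $\wterm$-partner but no computable one.
\item Let $r_1\sqsubseteq_\star r_2$ mean that every $\star$-partner of $r_1$ is a $\star$-partner of $r_2$. The problem whether $r\sqsubseteq_\star\nil$ is $\Pi^0_1$-complete for $\must$ and $\term$, and $\Pi^1_1$-complete for $\should$ and $\wterm$.
\end{enumerate}
\end{cor}
\begin{proof}
A finite $\term$-partner is bounded, by K\"onig's lemma, so (1) follows from Theorem~\ref{thm:gap}. The services with a computable $\wterm$-partner form an arithmetical set, which cannot be $\Sigma^1_1$-complete; this gives (2). For (3), $r\sqsubseteq_\star\nil$ holds exactly when $r$ is not $\star$-usable.
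\end{proof}

\section{Simulating counters}\label{sec:counters}

In this section we translate games on counters into services. We first give the construction. We then prove its \emph{soundness}, that a usable service yields a way of winning the game, and its \emph{completeness}, that a way of winning yields a partner.

\subsection{Preliminaries}

A \emph{counter game} $M$ consists of a finite set of locations, among them two distinct locations $\ell_0$ and $\ell_h$, and a finite set $E$ of instructions. An instruction $e$ has a source location $\kw{src}(e)\ne\ell_h$, a non-empty set $\kw{tgt}(e)$ of target locations, and an operation $\kw{skip}$, $\kw{inc}_i$, $\kw{dec}_i$ or $\kw{zero}_i$, where $i\in\{1,2\}$. Instructions of the last two kinds are \emph{tests}.

A \emph{position} is a triple $\gamma=(\ell,c_1,c_2)$ with $c_i\in\mathbb N$, and the initial one is $\gamma_0=(\ell_0,0,0)$. An instruction with source $\ell$ is \emph{enabled} in $\gamma$ unless it is a $\kw{dec}_i$ and $c_i=0$, or it is a $\kw{zero}_i$ and $c_i>0$. Its \emph{outcomes} are the positions obtained by applying the operation and moving to one of the targets. A \emph{run} is a sequence of steps, each consisting of an enabled instruction and one of its outcomes.

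Given a set $W$ of positions, a step is \emph{safe} if all the outcomes of its instruction lie in $W$. The set $W$ is a \emph{winning region} if from each of its positions some finite run of safe steps reaches $\ell_h$. The game is \emph{won} if $\gamma_0$ belongs to a winning region. It is \emph{linear} if every instruction has a single target, and in that case it is won exactly when some run from $\gamma_0$ reaches $\ell_h$.

We rely on two classical results. The halting problem for Minsky machines is $\Sigma^0_1$-complete \cite{Min67}. The problem whether a nondeterministic two-counter machine has an infinite run that visits a given location infinitely often is $\Sigma^1_1$-hard \cite{AH94}. A Minsky machine is a linear game, and it is won exactly when it halts.

\begin{lem}\label{lem:hard}
The problem whether a counter game is won is $\Sigma^1_1$-hard.
\end{lem}
\begin{proof}
Take a nondeterministic machine and a location $\ell$. Add a new location $\ell_h$, as a second target of every instruction that enters $\ell$. If some run visits $\ell$ infinitely often, then its positions together with all positions at $\ell_h$ form a winning region.

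Conversely let $\gamma_0$ lie in a winning region $W$. A safe run to $\ell_h$ ends with an instruction whose other outcome is at $\ell$ and lies in $W$. Take that outcome instead, and repeat. The resulting run visits $\ell$ infinitely often.
\end{proof}

We can split every instruction into two, the first performing its operation and entering a fresh location, the second being a $\kw{skip}$ from there to the original targets. This affects neither linearity nor whether the game is won. So from now on we assume:
\begin{itemize}
\item[(N)] Every instruction other than a $\kw{skip}$ has a single target. This target is not $\ell_h$, is entered by no other instruction, and is left only by a $\kw{skip}$.
\end{itemize}

An \emph{edge} is a pair $(e,\ell)$ with $\ell\in\kw{tgt}(e)$, and leads from $\kw{src}(e)$ to $\ell$. A \emph{path} is a sequence of consecutive edges starting at $\ell_0$, regardless of whether they are enabled. Let $c_i(w)$ be the number of $\kw{inc}_i$ edges in $w$ minus the number of $\kw{dec}_i$ edges. Let $k_i(e)$ be $0$ for an $\kw{inc}_i$, $2$ for a $\kw{dec}_i$, and $1$ for all other instructions. Summing over the edges of $w$ gives
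\begin{equation}\label{eq:count}
\textstyle\sum k_i(e)=|w|-c_i(w).
\end{equation}
The following lemma will deal with the reordering of messages in bags.

\begin{lem}\label{lem:perm}
Let the paths $w$ and $w'$ be permutations of one another. If the last edge of $w$ is a test, then $w'$ has the same last edge.
\end{lem}
\begin{proof}
The end of a path is determined by how often it enters and leaves each location. So $w'$ ends where $w$ does, and by (N) only one edge enters that location.
\end{proof}

We now define the service. Let $\beta$ range over $\{0,1\}$. The input messages are the \emph{ordinary} messages $(e,\beta)$ for $e\in E$, and the \emph{closing} messages $(\kw{end},\beta)$ and $\kw{abort}$. The output messages are $\kw{quit}$ and the \emph{reports} $(e,\ell,\beta)$, where $(e,\ell)$ is an edge. In Section~\ref{sec:classify} further messages are added, and the arguments below allow for them.

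The \emph{leader} reads one instruction at a time and reports the target it has chosen. Each report carries a bit, which the next message has to repeat.
\begin{align*}
P_{\ell,\beta}&=\textstyle\sum_{\kw{src}(e)=\ell}\rd(e,\beta).Q_e+\kw{else} &&(\ell\neq\ell_h)\\
P_{\ell_h,\beta}&=\rd(\kw{end},\beta).\one+\kw{else}\\
Q_e&=\textstyle\sum_{\ell\in\kw{tgt}(e),\ \beta}\sd(e,\ell,\beta).P_{\ell,\beta}
\end{align*}
Here $\kw{else}$ is the sum of $\rd a.\nil$ over all the remaining messages $a\in\In$.

There is one \emph{checker} for each counter $i$. It guesses the reports of the leader, and after a report of $e$ it reads $k_i(e)$ messages. With the abbreviations
\begin{align*}
\kw{get}.R&=\textstyle\sum_{a\text{ ordinary}}\rd a.R+\sum_{a\text{ closing}}\rd a.\one\\
\kw{chk}_\beta.R&=\textstyle\sum_{e}\rd(e,\beta).R+\sum_e\rd(e,1-\beta).A+\sum_{a\text{ closing}}\rd a.\one
\end{align*}
its states are
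\begin{align*}
A&=\kw{get}.A\\
C^i_\ell&=\sd\kw{quit}.A+\textstyle\sum_{\kw{src}(e)=\ell,\ \ell'\in\kw{tgt}(e),\ \beta}\sd(e,\ell',\beta).N^i_{e,\ell',\beta}\\
N^i_{e,\ell',\beta}&=
\begin{cases}
C^i_{\ell'}&\text{if $e$ is an }\kw{inc}_i\\
\kw{get}.\kw{get}.C^i_{\ell'}&\text{if $e$ is a }\kw{dec}_i\\
\kw{chk}_\beta.C^i_{\ell'}&\text{if $e$ is a }\kw{zero}_i\\
\kw{get}.C^i_{\ell'}&\text{otherwise.}
\end{cases}
\end{align*}
Finally let
\[
T_0=P_{\ell_0,0},\qquad T_1=\kw{get}.C^1_{\ell_0},\qquad T_2=\kw{get}.C^2_{\ell_0},
\]
and let $X_M=\{(T_0,\eps),(T_1,\eps),(T_2,\eps)\}$. Each $T_j$ is a session type. By (N), each of its cycles contains an input.

The backlog of checker $i$ is meant to be the value of counter $i$. We shall see that a test which is not enabled can leave this checker blocked. The partner then has to send a message ahead of time, and the leader can punish this by choosing the other bit.

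\subsection{Soundness}

\begin{lem}\label{lem:early}
No usable set contains a residual $(Q_e,a)$. Hence no usable set contains both $(Q_e,\eps)$ and a blocked residual.
\end{lem}
\begin{proof}
Suppose that $X$ is usable and contains $(Q_e,a)$. Take $\ell\in\kw{tgt}(e)$ and a bit $\beta$ that $a$ does not carry. By Corollary~\ref{cor:usable}(2) the set $X\after\up(e,\ell,\beta)$ is usable. It contains $(P_{\ell,\beta},a)$ and therefore $(\nil,\eps)$, contradicting Corollary~\ref{cor:usable}(1). The second claim follows from the first by Corollary~\ref{cor:usable}(3).
\end{proof}

Let $\gamma=(\ell,c_1,c_2)$ and $\kw{src}(e)=\ell$. A \emph{snapshot} of $\gamma$ with instruction $e$ is a set
\[
\{\,(P_{\ell,\beta},(e,\beta)),\ (C^1_\ell,u_1),\ (C^2_\ell,u_2)\,\}
\]
in which each $u_i$ consists of $c_i$ ordinary messages.

\begin{lem}\label{lem:step}
Let $X$ be a usable snapshot of $\gamma$ with instruction $e$.
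\begin{enumerate}
\item The instruction $e$ is enabled in $\gamma$.
\item Let $\gamma'$ be an outcome of $e$ at a location $\ell'\ne\ell_h$, and let $\beta$ be a bit. Then the trace $\up(e,\ell',\beta)\,\dn a$ is usable for $X$ for some $a$. For every such $a$, the set $X\after\up(e,\ell',\beta)\,\dn a$ includes a snapshot of $\gamma'$ that contains $(P_{\ell',\beta},a)$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider any $\ell'\in\kw{tgt}(e)\setminus\{\ell_h\}$ and any $\beta$. The set $X\after\up(e,\ell',\beta)$ is usable and contains the blocked residual $(P_{\ell',\beta},\eps)$. So some action $\dn a$ is usable for it. Take any such $a$, and let
\[
Y=X\after\up(e,\ell',\beta)\,\dn a .
\]
This set contains $(P_{\ell',\beta},a)$ and the two residuals $(N^i_{e,\ell',\beta},u_ia)$. It does not contain $(\nil,\eps)$, so $a=(e',\beta)$ for some $e'$ with source $\ell'$. Thus $(Q_{e'},\eps)\in Y$, and by Lemma~\ref{lem:early} the set $Y$ contains no blocked residual.

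(1) Suppose that $e$ is not enabled. Then $e$ is a test, so by (N) its target $\ell'$ is not $\ell_h$, and the previous paragraph applies. There are two cases.
\begin{itemize}
\item $e$ is a $\kw{dec}_i$ and $u_i=\eps$. Checker $i$ reads $a$, so $(\kw{get}.C^i_{\ell'},\eps)\in Y$.
\item $e$ is a $\kw{zero}_i$ and $u_i\ne\eps$. Choose $\beta$ different from the bit of the first message of $u_i$. On reading that message, checker $i$ enters $A$, where it can read all the other messages of $u_ia$. These are ordinary, so $(A,\eps)\in Y$.
\end{itemize}
In both cases $Y$ contains a blocked residual, which is a contradiction.

(2) As $e$ is enabled, $u_ia$ has at least $k_i(e)$ messages. If $e$ is a $\kw{zero}_i$ then $u_ia=a$, and $a$ carries the bit $\beta$. So checker $i$ can reach $C^i_{\ell'}$ with $c_i+1-k_i(e)$ ordinary messages left. This number is the value of counter $i$ in $\gamma'$.
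\end{proof}

\begin{prop}[Soundness]\label{prop:sound}
If $X_M$ is usable then $M$ is won.
\end{prop}
\begin{proof}
Let $W$ consist of the positions that have a usable snapshot, together with all positions at $\ell_h$. The residual $(T_0,\eps)$ is blocked, so some $\dn a$ is usable for $X_M$. By Corollary~\ref{cor:usable}(1), $a=(e,0)$ for some $e$ with source $\ell_0$. Then $X_M\after\dn a$ includes a snapshot of $\gamma_0$, and so $\gamma_0\in W$.

It remains to show that $W$ is a winning region. Let $X$ be a usable snapshot of $\gamma$ with instruction $e$. By Lemma~\ref{lem:step}, $e$ is enabled and all its outcomes lie in $W$. By Corollary~\ref{cor:usable}(4), the leader's residual in $X$ reaches $\one$ along a trace $s$ that is usable for $X$. We construct a safe run from $\gamma$ to $\ell_h$ by induction on the length of $s$.

The trace $s$ is not empty. It does not begin with an action $\dn a$, by Lemma~\ref{lem:early}, because $X\after\dn a$ contains $(Q_e,a)$. So it begins with some $\up(e,\ell',\beta)$. Let $\gamma'$ be the outcome of $e$ at $\ell'$. The step from $\gamma$ to $\gamma'$ is safe, and if $\ell'=\ell_h$ we are done.

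Otherwise the leader is now blocked, so $s=\up(e,\ell',\beta)\,\dn a\,s'$, where $s'$ leads from $(P_{\ell',\beta},a)$ to $\one$. By Lemma~\ref{lem:step}(2), this residual belongs to a snapshot $X'$ of $\gamma'$ included in $X\after\up(e,\ell',\beta)\,\dn a$. The trace $s'$ is therefore usable for $X'$, and the inductive hypothesis gives a safe run from $\gamma'$ to $\ell_h$.
\end{proof}

\subsection{Completeness}

Let $W$ be a winning region containing $\gamma_0$. For each $\gamma\in W$ not at $\ell_h$, let $f(\gamma)$ be the first instruction of a shortest safe run from $\gamma$ to $\ell_h$. All the outcomes of $f(\gamma)$ lie in $W$, and one of them is closer to $\ell_h$ than $\gamma$ is.

The partner $p_W$ holds a position $\gamma\in W$ and a bit $\beta$, initially $\gamma_0$ and $0$. It behaves as follows.
\begin{itemize}
\item If $\gamma$ is at $\ell_h$, it sends $(\kw{end},\beta)$ and enters the state $\kw{done}$.
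\item Otherwise it sends $(f(\gamma),\beta)$ and \emph{waits} for any message. On a report $(f(\gamma),\ell',\beta')$ it starts again, with the outcome at $\ell'$ and the bit $\beta'$. On any other message it sends $\kw{abort}$ and enters $\kw{done}$.
\item In $\kw{done}$, which is its only final state, it reads and discards every message.
\end{itemize}
The delicate point is that a checker can use its backlog to run ahead of the partner. Over bags its reports may then be read in a different order.

\begin{lem}\label{lem:nodead}
For $i\in\{1,2\}$, every finite maximal computation from $(T_i,\eps)\parallel(p_W,\eps)$ ends in a clean configuration.
\end{lem}
\begin{proof}
In the last configuration the partner is waiting or is in $\kw{done}$, and the checker is in an input state. Each of these states reads every message that the other side can send, so both buffers are empty. If the partner is in $\kw{done}$ then its closing message has been read. The checker is then in $\one$, and the configuration is clean.

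Suppose instead that the partner is waiting. Then it has sent no closing message, and the checker has not sent $\kw{quit}$. Let $n$ be the number of reports. In the order in which they were read they describe a run of $M$, with path $w'$ say. In the order in which they were sent they describe a path $w$, which is a permutation of $w'$. Hence $c_i(w)=c_i(w')\geq0$. The partner has sent $n+1$ messages, and the checker has read them all.

By (\ref{eq:count}), the initial read of the checker and the reads prescribed after its $n$ reports number $n+1-c_i(w)\le n+1$. So the checker is not waiting for one of these. It is therefore in $A$, which it entered from $\kw{chk}_\beta$ after a last report $(e,\ell,\beta)$, where $e$ is a $\kw{zero}_i$.

By Lemma~\ref{lem:perm} the run also ends with $e$, so $c_i(w)=0$. By (\ref{eq:count}) again, the checker had read exactly $n$ messages when it sent its last report. The partner sends its $j$-th message only after reading $j-1$ reports. So at that moment it had read all $n-1$ earlier reports and had sent exactly $n$ messages. The message read by $\kw{chk}_\beta$ was therefore the answer to the last report, and carried the bit $\beta$. Hence $A$ was not entered, a contradiction.
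\end{proof}

\begin{prop}[Completeness]\label{prop:complete}
If $M$ is won then $T_0$, $T_1$ and $T_2$ have a common $\wterm$-partner. If $M$ is also linear then they have a common finite $\term$-partner.
\end{prop}
\begin{proof}
We use $p_W$, restricted to its reachable states. The leader and $p_W$ take turns, with at most one message in transit, and each message is one that its receiver expects. They follow a run inside $W$ in which $f$ chooses the instructions and the leader chooses the outcomes. At $\ell_h$ the message $(\kw{end},\beta)$ leads to a clean configuration. The leader can always choose an outcome closer to $\ell_h$, so $p_W$ is a $\wterm$-partner of $T_0$.

For a checker, continue from any reachable configuration by a maximal computation in which the checker outputs nothing but $\kw{quit}$. It then makes at most one more output, so the partner sends finitely many more messages, and the computation is finite. It ends cleanly by Lemma~\ref{lem:nodead}.

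If $M$ is linear then the position held by $p_W$ gets closer to $\ell_h$ in every round. So $p_W$ is finite and sends finitely many messages. Every cycle of $T_j$ contains an input, so all computations are finite, and we have seen that the maximal ones end cleanly.
\end{proof}

\section{Classifying the services}\label{sec:classify}

\subsection{Hiding the choice}

We need services whose partners cannot tell which of $T_0,T_1,T_2$ they are facing. The first uses internal choice:
\[
S_M=\tau.T_0+\tau.T_1+\tau.T_2 .
\]
The second is meant for bags, and uses a race between three new input messages. Indices are taken modulo $3$.
\[
B_M=\textstyle\sum_{j}\rd a_j.\rd a_{j+1}.\rd a_{j+2}.\sd\kw{go}.T_j
+\sum_{a\notin\{a_0,a_1,a_2\}}\rd a.\nil
\]
The third is meant for queues, and uses a race between a new input and a new output. It is $F_M=G_0$, where
\[
G_j=\sd\kw{tick}.G_{j+1}+\rd\kw{start}.H_j,\qquad
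H_j=\sd\kw{tick}.H_j+\sd\kw{go}.T_j .
\]
The sums $\kw{else}$ of the leader cover the new input messages as well. Note that $S_M$ is unmixed, $B_M$ is a session type, and $F_M$ is deterministic.

\begin{prop}\label{prop:hide}
Let $r$ be $S_M$ over either medium, $B_M$ over bags, or $F_M$ over queues.
\begin{enumerate}
\item If $r$ is $\should$-usable then $M$ is won.
\item If $M$ is won then $r$ is $\wterm$-usable.
\item If $M$ is won and linear, and $r$ is $S_M$ or $B_M$, then $r$ has a finite $\term$-partner.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The set $X=\{(r,\eps)\}$ is usable. By Proposition~\ref{prop:sound} it suffices to find a trace $s$, usable for $X$, with $X_M\subseteq X\after s$. For $S_M$ take $s=\eps$. In the other two cases we start from a usable trace that leads to $\one$, as given by Corollary~\ref{cor:usable}(4).

For $B_M$ this trace has a prefix $s_0\,\up\kw{go}$, where $s_0$ contains no output and delivers a word $u$ containing $a_0$, $a_1$ and $a_2$. Since $(B_M,u)\in X\after s_0$, Corollary~\ref{cor:usable}(1) shows that $u$ contains no other kind of message. Let $u'$ be $u$ with one occurrence of each $a_j$ deleted. Then $X\after s_0\,\up\kw{go}$ contains $(T_j,u')$ for every $j$. Every $a_j$ takes $T_0$ to $\nil$, so $u'=\eps$, as required.

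For $F_M$ the trace has a prefix $s_0=(\up\kw{tick})^m\,\dn a$, and $(G_m,a)\in X\after s_0$. We have $a=\kw{start}$, since any other message would stay at the head of the queue for ever, and $\one$ would be unreachable. By Corollary~\ref{cor:usable}(2) the trace $s=s_0\,\up\kw{tick}\,\up\kw{tick}\,\up\kw{go}$ is usable. The service can read $\kw{start}$ after none, one or both of the last two ticks, so $X_M\subseteq X\after s$.

(2) and (3) Let $p$ be the partner given by Proposition~\ref{prop:complete}. For $S_M$ use $p$ itself. For $B_M$, first send $a_0,a_1,a_2$ and read $\kw{go}$, and then behave as $p$. For $F_M$, first send $\kw{start}$ and read up to $\kw{go}$, and then behave as $p$. Each $T_j$ begins with an input, so it cannot move before $\kw{go}$ is read. When $\kw{go}$ has been read the configuration is $(T_j,\eps)\parallel(p,\eps)$ for some $j$. With $B_M$ every maximal computation gets this far. With $F_M$ every finite computation can be extended so that it does.
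\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Proposition~\ref{prop:hide} to the linear game $M$. Take $r=S_M$, or $r=B_M$ over bags.
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{prop:upper}
Usability is in $\Sigma^0_1$ for $\must$ and $\term$, and in $\Sigma^1_1$ for $\should$ and $\wterm$.
\end{prop}
\begin{proof}
Let $p$ be a $\must$-partner or a $\term$-partner of $r$. For every state of $p$ and every label that it offers, keep just one transition. The result is finitely branching. Its maximal computations with $r$ are maximal computations of $p$ with $r$, so it is a partner in the same mode. By K\"onig's lemma there is an $n$ such that every maximal computation succeeds, respectively ends cleanly, within $n$ steps. Unfolding the partner into a tree and cutting it at depth $n+1$ preserves this property. For a finite partner and a given $n$ the property is decidable, so we can search for both.

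Now let $p$ be a $\should$-partner or a $\wterm$-partner. For each reachable configuration fix a finite computation to a successful, respectively clean, configuration. Let $p_0$ be the initial state of $p$ with no transitions. Obtain $p_{n+1}$ from $p_n$ by adding the transitions of $p$ used in the computations fixed for the configurations reachable with $p_n$. The union of the $p_n$ is a countable partner in the same mode. Being such a partner is an arithmetical property of a code for the LTS, so its existence is $\Sigma^1_1$.
\end{proof}

\subsection{The decidable cases}

\begin{prop}\label{prop:ptime}
Over queues, $\must$- and $\term$-usability of deterministic services are decidable in polynomial time. So are $\should$- and $\wterm$-usability of session types.
\end{prop}
\begin{proof}
Let $r$ be deterministic, and call a state \emph{talking} if it has an output transition. Suppose that $V$ is a set of states that contains $r$ and is closed under outputs. Suppose also that an input transition into $V$ has been chosen for every non-talking state of $V$ other than $\one$. Let $K$ be the graph on $V$ formed by the outputs and the chosen inputs. Let $p_K$ be the partner obtained from $K$ by exchanging $\sd$ and $\rd$, with final state $\one$.

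By induction on computations, every reachable configuration $(r_1,u)\parallel(r_2,v)$ has one of two forms:
\begin{itemize}
\item $v=\eps$, and the inputs $u$ label a path of $K$ from $r_1$ to $r_2$;
\item $u=\eps$, and the outputs $v$ label a path of $K$ from $r_2$ to $r_1$.
\end{itemize}
Indeed, if $u\ne\eps$ then $r_1$ is not talking, and the service can only read the head of $u$. If $v\ne\eps$ then $r_2$ is talking, and the partner can only read the head of $v$. In both cases determinism keeps the reader on the path, and the other side can only extend the path. If both buffers are empty then $r_1=r_2$, and a step starts a path of $K$.

Thus the two sides move along one path of $K$. The side that is behind can always catch up, and from there they can follow any path of $K$. They can stop only in a clean configuration.

For $\must$ and $\term$, let $V$ be the least set that contains $\one$, every talking state whose outputs all lead into $V$, and every non-talking state with an input leading into $V$. If $r\in V$, choose for each non-talking state the input by which it entered $V$. Then $K$ is acyclic, so $p_K$ is a $\term$-partner. If $r\notin V$, then with any partner there is a maximal computation in which the service stays outside $V$. In a talking state take an output that stays outside $V$, and in any other state take any available step. So $r$ is not $\must$-usable.

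For $\should$ and $\wterm$, let $r$ be a session type. Let $V$ be the greatest set that is closed under outputs and in which every state has a path to $\one$ within $V$. If $r\in V$, choose inputs that begin shortest such paths. Talking states have no inputs, so $\one$ is reachable in $K$ from every state, and $p_K$ is a $\wterm$-partner. Conversely, given a $\should$-partner, the service states occurring in reachable configurations form a set with both properties. So $r\in V$.

Both sets $V$ are computable in polynomial time by fixed-point iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
The upper bounds are Propositions~\ref{prop:upper} and~\ref{prop:ptime}. The $\Sigma^0_1$ lower bounds follow from Theorem~\ref{thm:gap}. The $\Sigma^1_1$ lower bounds follow from Lemma~\ref{lem:hard} and parts (1) and (2) of Proposition~\ref{prop:hide}.
\end{proof}

\section{Services with one input message}\label{sec:one}

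In this section $\In=\{t\}$, and we call the messages $t$ \emph{tokens}. The partner can no longer name instructions or repeat bits. Instead the service proposes instructions, and the partner pays two tokens for each one that it lets through. We arrange that it is forced to pay for the enabled instructions, and can refuse to pay for the others.

\subsection{Preliminaries}

Let $M$ be a Minsky machine satisfying (N). Every location other than $\ell_h$ is the source either of a single $\kw{skip}$ or $\kw{inc}_i$, or of one $\kw{dec}_i$ and one $\kw{zero}_i$. So $M$ has a unique maximal run $e_1e_2\ldots$ from $\gamma_0$. We may assume that the counters are unbounded if this run is infinite. To ensure this, first add a third counter that is incremented at every step, and then return to two counters by the encoding $2^{c_1}3^{c_2}5^{c_3}$ of \cite{Min67}.

Let $\Out=E$, and write $\ell_e$ for the target of $e$. The abbreviation $[t].R=\tau.\one+\rd t.R$ denotes a read that can be abandoned, and $[t]^n$ denotes $n$ such reads. The sums below range over instructions with source $\ell$. The leader is
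\[
P_\ell=\tau.\one+\sum_{e\text{ a test}}\sd e.[t].\rd t.P_{\ell_e}+\sum_{e\text{ not a test}}\sd e.\rd t.\rd t.P_{\ell_e}.
\]
Checker $i$ records the parity $\pi\in\{0,1\}$ of its counter. With $\pi_e=(\pi+1-k_i(e))\bmod 2$, it is
\begin{align*}
C^i_{\ell,\pi}&=\tau.\one+\sum_e\sd e.[t]^{2k_i(e)}.C^i_{\ell_e,\pi_e}
+\sum_{e\text{ a }\kw{zero}_i}\sd e.D+\sum_{e\text{ a }\kw{dec}_i}\sd e.[t]^{2(2-\pi)}.L\\
L&=\tau.D+\tau.[t]^4.L\\
D&=\rd t.\one .
\end{align*}
Let $r=\tau.P_{\ell_0}+\tau.C^1_{\ell_0,0}+\tau.C^2_{\ell_0,0}$. Let $r'$ be the same service with $P_{\ell_h}$ replaced by $\nil$. By (N), every cycle of either service contains an input.

The only state in which a checker can be blocked is $D$. Suppose that checker $i$ is in $D$ after sending the path $we$, where $|w|=n$. By (\ref{eq:count}) it has read $2m$ tokens, where
\begin{equation}\label{eq:blocked}
m=\begin{cases}
n-c_i(w)&\text{if $e$ is a }\kw{zero}_i,\\
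n-c_i(w)+d&\text{if $e$ is a }\kw{dec}_i,
\end{cases}
\end{equation}
for some $d\geq1$ with $d\equiv c_i(w)\pmod 2$.

\subsection{Soundness}

If $(\ell,c_1,c_2)$ is the position of $M$ after $n$ steps, let
\[
X_n=\{(P_\ell,\eps)\}\cup\{(C^i_{\ell,\,c_i\bmod2},\,t^{2c_i})\mid i=1,2\}.
\]

\begin{lem}\label{lem:pay}
In both $r$ and $r'$, if $z$ satisfies $X_n$ and the run has an $(n+1)$-th instruction $e$, then $z\wt{\up e\,\dn t\,\dn t}z'$ for some $z'$ that satisfies $X_{n+1}$.
\end{lem}
\begin{proof}
The set $X_n\after\up e$ contains a blocked residual. If $e$ is not a test, the leader is blocked. If $e$ is a $\kw{zero}_i$ then $c_i=0$, and checker $i$ reaches $(D,\eps)$. If $e$ is a $\kw{dec}_i$ then $c_i\geq1$, so $c_i-(2-\pi)$ is even and non-negative. Checker $i$ can then read all its $2c_i$ tokens and reach $(D,\eps)$.

By parts (1) and (3) of Lemma~\ref{lem:env}, $z$ can follow $\up e$ by $\dn t$, and then satisfies $X_n\after\up e\,\dn t$. This set contains the blocked residual $(\rd t.P_{\ell_e},\eps)$, so a second $\dn t$ can follow. Checker $i$ now has $2c_i+2$ tokens, of which it reads $2k_i(e)$. Hence $X_{n+1}\subseteq X_n\after\up e\,\dn t\,\dn t$.
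\end{proof}

\begin{prop}[Soundness]\label{prop:one-sound}\mbox{}
\begin{enumerate}
\item If $M$ halts then $r'$ has no $\should$-partner.
\item If $M$ does not halt then $r$ has no $\must$-partner.
\item If $r$ has a $k$-bounded $\should$-partner then the counters of $M$ never exceed $k/2$.
\end{enumerate}
\end{prop}
\begin{proof}
The initial environment of a $\should$-partner satisfies $X_0$. By Lemma~\ref{lem:pay} it can perform $\up e_1\dn t\dn t\,\up e_2\dn t\dn t\ldots$ for as long as the run lasts, satisfying every $X_n$ on the way. If $M$ halts then for $r'$ the last $X_n$ contains $(\nil,\eps)$, which proves (1). If $M$ does not halt, combine this infinite sequence with the matching transitions of the leader. The result is an infinite computation without success, which proves (2). Combining its prefixes with the transitions of checker $i$ gives reachable configurations with $2c_i$ tokens in the buffer, which proves (3).
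\end{proof}

\subsection{Completeness}

The partner $q$ has a state $n$ for every position of the run, starting from $0$, and two further states $\kw{refuse}$ and $\kw{done}$. All these states are final, and each reads every message.
\begin{itemize}
\item In state $n$, on reading $e_{n+1}$ it sends two tokens and enters state $n+1$. If $e_{n+1}$ is a test, then on reading the other test with the same source it enters $\kw{refuse}$. On any other message it sends one token and enters $\kw{done}$.
\item In $\kw{refuse}$, on reading any message it sends one token and enters $\kw{done}$.
\item In $\kw{done}$ it discards all messages.
\end{itemize}

\begin{lem}\label{lem:one-nodead}
Every finite maximal computation of $q$ with $r$ ends in a clean configuration. The same holds for $r'$ if $M$ does not halt.
\end{lem}
\begin{proof}
In the last configuration $q$ is in a final state and has read every message sent to it. If the service is in $\one$ then its buffer is empty as well, and the configuration is clean. We rule out the other possibilities.

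The leader sends an instruction only after reading two tokens for each earlier one, so it takes turns with $q$. For an enabled instruction it receives both tokens. For a test that is not enabled it receives none, and has to move to $\one$. So it never waits for ever, and it reaches $P_{\ell_h}$ only if $M$ halts.

It remains to exclude that checker $i$ is in $D$ with an empty buffer. Let $we$, $n$ and $m$ be as in (\ref{eq:blocked}), so that $q$ has sent $2m$ tokens. In $\kw{done}$ it would have sent an odd number. Hence $q$ is either in state $m$, having read $e_1\ldots e_m$, or in $\kw{refuse}$, having read $e_1\ldots e_m$ and then a test that is not enabled. In both cases the sequence read is a path and is a permutation of $we$. By Lemma~\ref{lem:perm} it ends with $e$, and so $c_i(w)$ is the value of counter $i$ after $n$ steps of the run.

In the first case $m=n+1$ and $e$ is enabled, whereas (\ref{eq:blocked}) then gives $m\equiv n\pmod2$. In the second case $m=n$ and $e$ is not enabled, whereas (\ref{eq:blocked}) then gives $m<n$ for a $\kw{zero}_i$ and $m>n$ for a $\kw{dec}_i$. Both cases are contradictory.
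\end{proof}

\begin{prop}[Completeness]\label{prop:one-complete}
If $M$ halts then $q$ is a finite $\term$-partner of $r$. Otherwise $q$ is a $\wterm$-partner of $r'$.
\end{prop}
\begin{proof}
If $M$ halts then $q$ is finite and sends finitely many tokens. Every cycle of $r$ contains an input, so all computations are finite, and Lemma~\ref{lem:one-nodead} applies.

Suppose that $M$ does not halt. Every state of $r'$ with an output also has the summand $\tau.\one$. So from any reachable configuration there is a maximal computation in which the service sends nothing. In it $q$ sends finitely many tokens, so it is finite. It ends cleanly by Lemma~\ref{lem:one-nodead}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Parts (1) and (2) follow from Propositions~\ref{prop:one-sound} and~\ref{prop:one-complete}, since an infinite run has unbounded counters. Suppose that a sufficient buffer size $k$ could be computed from $r$. If $M$ halts then $r$ has a bounded $\wterm$-partner, so by Proposition~\ref{prop:one-sound}(3) its counters never exceed $k/2$. We could then decide halting by running $M$ until it either halts or exceeds this value.
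\end{proof}

\begin{rem}
The existence of a bounded partner is also undecidable for \emph{deadlock freedom}, which asks that every reachable configuration without steps be clean. Here we exclude partners with infinite sequences of $\tau$-transitions, as they make the criterion trivial. The proof of Proposition~\ref{prop:one-sound}(3) uses only parts (1) and (3) of Lemma~\ref{lem:env}. Part (1) is immediate for deadlock freedom. Part (3) holds because, while the service is blocked, the environment can make only finitely many $\tau$-steps, after which it has to send. So $r$ has a bounded deadlock-free partner exactly when $M$ halts.
\end{rem}

\section{Conclusions}\label{sec:conclusions}

The existence of partners over unordered buffers has been studied mainly for open nets and service automata. The algorithms of \cite{LMW07,Wol09} take a message bound as part of their input. Theorem~\ref{thm:one} shows that this cannot be avoided, since a sufficient bound cannot be computed from the service. The closest negative result is that of Massuthe, Serebrenik, Sidorova and Wolf \cite{MSSW08}, which concerns general open nets. Theorem~\ref{thm:gap} needs only a finite, deterministic, unmixed service. It applies to every class of partners that includes the finite ones, and in particular to open nets. By contrast, checking weak termination over bags for a \emph{given} finite partner is decidable, being an instance of the home space problem for Petri nets \cite{FJ89}.

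Over queues, verifying a given pair of finite machines is undecidable \cite{BZ83}. This does not settle the existence of a partner, as the result of Bravetti, Lange and Zavattaro \cite{BLZ21} shows. They decide controllability of asynchronous session types, following the synchronous treatment of Padovani \cite{Pad16}, and use it to define fair subtyping. By Theorem~\ref{thm:table} decidability is lost if either restriction on session types is dropped. One initial internal choice is enough, and so are three mixed states.

The reasoning about usable residuals, traces and actions in Section~\ref{sec:usable} is that of Bernardi and Hennessy \cite{BH15}, and is related to the subset construction for games of incomplete information \cite{Rei84}. Making a process always receptive in order to model asynchrony goes back to Honda and Tokoro \cite{HT91}. It also underlies recent characterisations of the asynchronous must preorder for servers \cite{BFL26}. Our reductions borrow two further ideas. Simulating counters weakly and punishing false zero tests is familiar from the work of Jan\v{c}ar \cite{Jan95}. A hidden initial choice between checkers is used for energy games with imperfect information in \cite{DDGRT10}. In both of these settings the counters are part of the given system. Here the service has none, and the partner is made to maintain them.

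We have allowed the success state to discard messages. This is irrelevant for $\must$ and $\should$. It is also irrelevant for Theorems~\ref{thm:gap} and~\ref{thm:table} over queues, where our partners leave no message unread once $\one$ is reached. It is used for the modes $\term$ and $\wterm$ over bags, and in Section~\ref{sec:one}.

\subsection*{Future work}
We do not know whether usability is decidable when there is one input message and one output message. With one input message we have shown $\should$- and $\wterm$-usability to be $\Pi^0_1$-hard, but their exact degree is open. It would also be useful to find a condition on services over bags that plays the role which session types play over queues.

\end{document}
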